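# A short proof of the mild-solution characterisation of XVA value processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brigo, Graceffa and Kalinin proved that, under stochastic volatility, pre-default value processes correspond to mild solutions of a semilinear parabolic PDE. We give a shorter proof. Tested against an event, the valuation equation becomes a scalar integral equation, from which the discount and survival factors cancel by the ordinary product rule. What remains is the Markov property. We derive that property, and every other fact needed about the diffusion, from textbook results. The proof also removes the theorem's Novikov condition and its restriction on the filtration.

## 1. Previous results and what is new

The result in question is Theorem 4.10 of Brigo, Graceffa and Kalinin [BGK]. Numbering and comparisons refer to the arXiv version of December 2021; I have not seen the journal text.

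I know of no other proof of the theorem. The closest general results take the Markov process as given and impose stronger integrability. Barrasso and Russo [BR] relate mild solutions, martingale solutions and backward SDEs for square-integrable data and drivers of linear growth. Kalinin [K], extending a result of Dynkin, proves a Feynman–Kac formula for affine Markovian integral equations whose coefficients are dominated by an integrable function of time.

The proof below uses no result of these papers. It simplifies the argument of [BGK] as follows.

| Task | In [BGK] | Here |
|---|---|---|
| Removing discount and survival factors | Martingale characterisation (Prop. 3.6), backward SDE and uniqueness of its driving semimartingale (Prop. 3.7), two class (DL) arguments | The product rule for real functions, both directions at once |
| Markov property | Moment and stability estimates, the Feller property, a canonical diffusion (Lemma 4.2, Prop. 4.6) | Independence of Brownian increments |
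| Non-explosion, positivity and existence of the pricing measure | An external existence theorem, a generalised Itô formula (Prop. 4.4), conditioning and Novikov's condition | One Lyapunov estimate for all three |

The statement is also stronger in two respects.

1. The hypothesis $E\exp\big(\frac{\gamma^2}{2}\int_s^T\theta(t,V_t)^2dt\big)<\infty$ is dropped. It fails for every $\gamma>0$ in the GARCH diffusion model, one of the examples of [BGK] (see Section 5).
2. The passage from mild solutions to value processes no longer requires the natural filtration of the diffusion.

The individual devices are classical. Moving a discount rate into the driver is familiar from Feynman–Kac theory and from recursive valuation [DSS]. The local-time proof of uniqueness is Le Gall's [LG]. The Lyapunov method is Khasminskii's, and [BGK] also use a logarithm near zero. Deducing that a Girsanov density has mean one from non-explosion goes back to McKean; see [KR].

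## 2. Setting and statement

### The diffusion

Fix $T>0$ and $\gamma\ge0$. The state $z=(x,v)\in O:=\mathbb R\times(0,\infty)$ consists of the log-price and the quasi variance. Given functions $b,r,\rho$ of $t$ and $\zeta,\eta,\theta$ of $(t,v)$, put $\tilde\zeta=\zeta-\gamma\eta\theta$ and

$$
\mu=\begin{pmatrix}b-\theta^2/2\\ \zeta\end{pmatrix},\qquad
\tilde\mu=\begin{pmatrix}r-\theta^2/2\\ \tilde\zeta\end{pmatrix},\qquad
\sigma=\begin{pmatrix}\theta\sqrt{1-\rho^2}&\theta\rho\\0&\eta\end{pmatrix}.
$$

The market price of risk is

$$
\Lambda=\Big(\frac{(b-r)/\theta-\gamma\theta\rho}{\sqrt{1-\rho^2}},\ \gamma\theta\Big)^{\!\top},
\qquad\text{so that}\quad \mu-\sigma\Lambda=\tilde\mu .
$$

We assume the following for both $a=\zeta$ and $a=\tilde\zeta$. Section 5 checks that these conditions follow from (V.1)–(V.9) of [BGK].

- **(S1)** $b,r,\rho,\theta$ are continuous, $|\rho|<1$ and $\theta>0$. The functions $\zeta,\eta$ are Borel, continuous in $v$, and bounded on each $[0,T]\times[1/n,n]$.
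- **(S2)** For each $n$ there are $0\le\ell_n\in L^1[0,T]$ and a nondecreasing $m_n:(0,\infty)\to(0,\infty)$ with $\int_0^1m_n^{-2}=\infty$ such that, for $1/n\le w<v\le n$,
$$a(t,v)-a(t,w)\le\ell_n(t)(v-w),\qquad |\eta(t,v)-\eta(t,w)|^2\le\ell_n(t)\,m_n(v-w)^2 .$$
- **(S3)** There are $\varepsilon>0$ and $0\le k\in L^1[0,T]$ such that
$$\frac{\eta(t,v)^2}{2v^2}-\frac{a(t,v)}v\le k(t)\quad(v<\varepsilon),\qquad a(t,v)\le k(t)v\quad(v\ge1).$$

A *basis* is a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions, together with a planar $(\mathcal F_t)$-Brownian motion $W$. For $\nu\in\{\mu,\tilde\mu\}$, a solution of $\mathrm{SDE}(\nu)$ is a continuous adapted $O$-valued process $Z=(X,V)$ with

$$dZ_t=\nu(t,V_t)\,dt+\sigma(t,V_t)\,dW_t .$$

The following proposition, proved in Section 4, contains all we need about these equations.

**Proposition 1.** *Let $s\in[0,T]$ and $\nu\in\{\mu,\tilde\mu\}$.*

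*(a) There is a Borel map $F$ such that, on every basis, every solution of $\mathrm{SDE}(\nu)$ on $[s,T]$ equals $F\big(Z_s,(W_t-W_s)_{t\ge s}\big)$ a.s.*

*(b) On every basis and for every $z\in O$, there is a solution with $Z_s=z$.*

*(c) If $Z$ solves $\mathrm{SDE}(\mu)$ with $Z_s=z$, then the stochastic exponential $L=\mathcal E\big(-\int_s^\cdot\Lambda(t,V_t)\cdot dW_t\big)$ satisfies $EL_T=1$.*

Let $\tilde P_{s,z}$ be the law on $C([s,T],O)$ of the solution of $\mathrm{SDE}(\tilde\mu)$ with $Z_s=z$. We write $\omega$ for the canonical path.

A *model started at $(s,z)$* consists of:

- a basis, and a process $Z$ that equals $z$ on $[0,s]$ and solves $\mathrm{SDE}(\mu)$ on $[s,T]$;
- the pricing measure $Q=L_T\cdot P$;
- any filtration $\mathcal G_t\subset\mathcal F_t$ to which $Z$ is adapted.

For example, $(\mathcal G_t)$ may be $(\mathcal F_t)$ itself or the right-continuous augmented natural filtration of $Z$.

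### The valuation equation

The market data are those of (P.1)–(P.4) in [BGK], written in the log-price variable:

- positive, absolutely continuous survival functions $G_I,G_C$ on $[0,T]$, with $G=G_IG_C$ and $g_i=G_i'/G_i\in L^1[0,T]$;
- collateral, funding and repo rates $c_\pm,f_\pm,h_\pm\in L^1[0,T]$;
- continuous functions $0\le\alpha\le\beta\le1$ of time;
- loss fractions $\delta_I,\delta_C\in[0,1]$, with $\delta_I=0$ unless the investor is a bank;
- a Borel payoff $\phi(z)$, a continuous dividend rate $\pi(t,z)$, and a continuous hedging function $H(t,z,y)$.

Write $c[y]=c_+y^+-c_-y^-$, and likewise $f[y]$ and $h[y]$. Define functions of $(t,z,y)$ by

$$
\begin{aligned}
B_0&=\pi-\big(c[\alpha y]-r\alpha y\big)-\big(f[(1-\alpha)y]-r(1-\alpha)y\big)-\big(rH-h[H]\big),\\
B_I&=\beta y+\delta_I\big((\beta-\alpha)y^-+(1-\alpha)y^+\big),\\
B_C&=\beta y-\delta_C(\beta-\alpha)y^+ .
\end{aligned}
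$$

In a model started at $(s,z)$, the *pre-default valuation equation* for an adapted process $Y$ is

$$
G(t)Y_t=E^Q\Big[e^{-\int_t^Tr}\,G(T)\phi(Z_T)+\int_t^Te^{-\int_t^qr}\,dA_q\,\Big|\,\mathcal G_t\Big]\quad\text{a.s., for each }t\in[s,T].\tag{VE}
$$

Here $dA_q=B_0G\,dq-B_IG_C\,dG_I-B_CG_I\,dG_C$, with $B_0,B_I,B_C$ evaluated at $(q,Z_q,Y_q)$.

In [BGK], solving (VE) also involves regularity and integrability side conditions, namely (C.1)–(C.3) and the integrability in (M.1) and (M.3). The discount and survival weights in those conditions are deterministic and bounded here. They are therefore all implied by the following condition, which we shall verify.

**(C)** On $[0,T]$, along $(t,Z_t,Y_t)$: the processes $Y$ and $H$ are continuous; $B_I$ and $B_C$ are bounded; $\phi(Z_T)$ and each $H(t,Z_t,Y_t)$ are $Q$-integrable; and each of the four terms of $B_0$ is $dt\otimes Q$-integrable.

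### Mild solutions

The nonlinearity, called $\hat B$ in [BGK], is

$$B=B_0-ry-g_I(B_I-y)-g_C(B_C-y).\tag{1}$$

Call a Borel function $u:[0,T]\times O\to\mathbb R$ *mild at $(t,z)$* if

$$u(t,z)=\tilde E_{t,z}\Big[\phi(\omega_T)+\int_t^TB\big(q,\omega_q,u(q,\omega_q)\big)\,dq\Big],\tag{2}$$

with $\tilde E_{t,z}\big[|\phi(\omega_T)|+\int_t^T|B|\,dq\big]<\infty$. A function that is mild at every point is a *mild solution* of

$$\partial_tu+\tilde\mu\cdot\nabla u+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2u)=-B(t,z,u),\qquad u(T,\cdot)=\phi .$$

**Theorem 2.** *Assume (S1)–(S3). Let $\phi$ be bounded, let $u$ be bounded and continuous, and in any model put $Y_t=u(t,Z_t)$. Consider the condition*

$$\tilde E_{s,z}\int_s^T|\pi(t,\omega_t)|\,dt<\infty,\qquad \sup_{t\in[s,T]}\tilde E_{s,z}\big|H\big(t,\omega_t,u(t,\omega_t)\big)\big|<\infty.\tag{I}$$

*(i) Suppose that, for every $(s,z)$, condition (I) holds and $Y$ satisfies (VE) in some model started at $(s,z)$. Then $u$ is a mild solution.*

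*(ii) Suppose that $u$ is a mild solution and (I) holds at $(s,z)$. Then $Y$ satisfies (C) and (VE) in every model started at $(s,z)$.*

Both parts of (I) are hypotheses of [BGK, Theorem 4.10], and models exist by Proposition 1. So Theorem 2 contains that theorem.

## 3. Proof of Theorem 2

**Lemma 3 (deterministic weights cancel).** *Let $K:[s,T]\to(0,\infty)$ be absolutely continuous and let $(\mathcal G_t)$ be any filtration. Let $Y,J$ be measurable processes, with $Y$ adapted, and let $\xi$ be a random variable. Assume that $E|\xi|$, $\sup_tE|Y_t|$ and $E\int_s^T|J_q|\,dq$ are finite. Then*

$$K(t)Y_t=E\Big[K(T)\xi+\int_t^T(KJ-K'Y)_q\,dq\,\Big|\,\mathcal G_t\Big]\quad\text{a.s., for each }t\in[s,T],\tag{3}$$

*if and only if*

$$Y_t=E\Big[\xi+\int_t^TJ_q\,dq\,\Big|\,\mathcal G_t\Big]\quad\text{a.s., for each }t\in[s,T].\tag{4}$$

*Proof.* For $t_0\in[s,T]$ and $\Gamma\in\mathcal G_{t_0}$, put $y(t)=E[1_\Gamma Y_t]$ and $j(t)=E[1_\Gamma J_t]$. By Fubini's theorem and the definition of conditional expectation, (3) holds if and only if, for all such $t_0$ and $\Gamma$,

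$$K(t)y(t)=K(T)E[1_\Gamma\xi]+\int_t^T(Kj-K'y)\,dq\qquad(t_0\le t\le T).$$

Both $K$ and $1/K$ are absolutely continuous. By the product rule, this identity says exactly that $y$ is absolutely continuous on $[t_0,T]$, with $y'=-j$ a.e. and $y(T)=E[1_\Gamma\xi]$. That statement does not involve $K$, and (4) is the case $K\equiv1$ of (3). ∎

*Proof of Theorem 2.* Fix a model started at a point $(s,z)$ where (I) holds. Put $\xi=\phi(Z_T)$ and $J_t=B(t,Z_t,Y_t)$.

**Markov property.** By Girsanov's theorem, $W^Q=W+\int_s^{\cdot\vee s}\Lambda(q,V_q)\,dq$ is an $(\mathcal F_t)$-Brownian motion under $Q$. Since $\mu-\sigma\Lambda=\tilde\mu$, the process $Z$ solves $\mathrm{SDE}(\tilde\mu)$ driven by $W^Q$.

For $t\in[s,T]$, Proposition 1(a) with initial time $t$ gives $Z|_{[t,T]}=F(Z_t,W^Q-W^Q_t)$. The first argument is $\mathcal G_t$-measurable, and the second is independent of $\mathcal G_t$. Hence

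$$\text{under }Q,\text{ the conditional law of }Z|_{[t,T]}\text{ given }\mathcal G_t\text{ is }\tilde P_{t,Z_t}.\tag{5}$$

**Integrability.** By (5) with $t=s$, the bounds (I) hold for $Z$ under $Q$. They extend to $[0,s]$, where $Z=z$ and $\pi,H,u$ are continuous. The process $Y$ is bounded and continuous, and therefore so are $B_I$ and $B_C$. Every term of $B_0$ and of $B$ other than $\pi$ is bounded by $|y|+|H|$ times an integrable function of time. Thus (C) holds and $E^Q\int_s^T|J_q|\,dq<\infty$.

**Cancellation.** Let $K(t)=G(t)e^{-\int_0^tr}$, so that $K'=(g_I+g_C-r)K$. By (1),

$$e^{-\int_0^qr}\,dA_q=K\,(B_0-g_IB_I-g_CB_C)\,dq=(KJ-K'Y)_q\,dq .$$

So (VE), multiplied by $e^{-\int_0^tr}$, is (3) under $Q$. By Lemma 3 it is equivalent to (4).

The left side of (4) is $u(t,Z_t)$. By (5), its right side is the right side of (2) at the point $(t,Z_t)$. The latter converges absolutely a.s., by (5) applied to $|\xi|+\int_t^T|J_q|\,dq$. We have proved

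$$\text{(VE)}\iff\text{for each }t\in[s,T],\ u\text{ is a.s. mild at }(t,Z_t).\tag{6}$$

Part (ii) is immediate. For part (i), take $t=s$, where $Z_s=z$. ∎

## 4. Proof of Proposition 1

Besides basic stochastic calculus [RY], we use two classical theorems on SDEs in $\mathbb R^d$. Both are applied only to bounded coefficients.

- **Weak existence** [SV, Theorem 6.1.7]. An SDE whose coefficients are bounded, Borel, and continuous in the state has a weak solution from every starting point.
- **The Yamada–Watanabe theorem**, in Kallenberg's form [Ka]. Suppose weak existence and pathwise uniqueness hold from every deterministic starting point at time $s$. Then there is a Borel map $F$ such that, on every basis and for every $\mathcal F_s$-measurable $\chi$, the process $F(\chi,W-W_s)$ is the a.s. unique solution starting from $\chi$.

Let $a$ be the second component of $\nu$. Let $\mathrm{SDE}_n$ be the equation on $\mathbb R^2$ obtained by replacing $v$, in the coefficients, by its nearest point in $[1/n,n]$. Its coefficients are bounded and continuous in the state. They satisfy the inequalities of (S2) for all real $w<v$, because the projection is nondecreasing and 1-Lipschitz. Write

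$$\tau_n(V)=\inf\{t\in[s,T]:V_t\notin(1/n,n)\},\qquad\inf\emptyset=\infty .$$

**Step 1: local uniqueness.** *If $Z_s=Z'_s$ and both processes solve $\mathrm{SDE}_n$ up to a stopping time $\tau$, then they agree up to $\tau$.*

Let $\Delta$ be $V-V'$ stopped at $\tau$, and let $\mathcal L^y$ be its local time at level $y$ over $[s,T]$. The occupation formula and (S2) give

$$\int_0^\infty\frac{\mathcal L^y}{m_n(y)^2}\,dy=\int_s^T1_{\{\Delta_t>0\}}\frac{d\langle\Delta\rangle_t}{m_n(\Delta_t)^2}\le\int_s^T\ell_n<\infty .$$

Since $y\mapsto\mathcal L^y$ is right-continuous and $m_n^{-2}$ is not integrable at $0$, we get $\mathcal L^0=0$. Tanaka's formula and (S2) now give

$$E|\Delta_t|\le\int_s^t\ell_n(q)\,E|\Delta_q|\,dq .$$

These expectations are bounded because the coefficients are, so $\Delta=0$ by Gronwall's lemma. The coefficients do not depend on $x$, so also $X=X'$ up to $\tau$.

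The two cited theorems therefore provide a Borel solution map $F_n$ for $\mathrm{SDE}_n$.

**Step 2: an exit estimate.** Choose a $C^2$ function $\psi\ge1$ on $(0,\infty)$ with $\psi(v)=-\log v$ for small $v$ and $\psi(v)=v$ for large $v$. By (S3) near $0$ and $\infty$, and by (S1) in between,

$$a\psi'+\tfrac12\eta^2\psi''\le\kappa(t)\psi,\qquad\text{where }\kappa=k+\text{const}\in L^1[0,T].$$

Suppose that, under some probability measure, $V$ starts at $v\in(1/n,n)$ and solves the scalar SDE with coefficients $a,\eta$ up to $\tau_n(V)$. By Itô's formula, $e^{-\int_s^t\kappa}\psi(V_t)$ stopped at $\tau_n(V)$ is a bounded supermartingale. Hence

$$\operatorname{Prob}\big(\tau_n(V)\le T\big)\le\frac{e^{\int_0^T\kappa}\,\psi(v)}{\min\{\psi(1/n),\psi(n)\}},\tag{7}$$

and the right side tends to $0$ as $n\to\infty$.

**Proof of (a).** Put $F(z,w)=\lim_nF_n(z,w)$ if this uniform limit exists and is $O$-valued. Otherwise let $F(z,w)$ be the constant path $z$. This map is Borel.

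Any solution $Z$ of $\mathrm{SDE}(\nu)$ solves $\mathrm{SDE}_n$ up to $\tau_n(V)$. By Step 1 it agrees with $F_n(Z_s,W-W_s)$ up to that time. Each path of $V$ has compact range in $(0,\infty)$, so $\tau_n(V)=\infty$ for all large $n$. Thus $Z=F(Z_s,W-W_s)$ a.s.

**Proof of (b).** Let $Z^n=F_n(z,W-W_s)$. For $j>n$, Step 1 shows that $Z^j=Z^n$ up to $\tau_n(V^j)$, which therefore equals $\tau_n(V^n)$. So the events $\{\tau_n(V^n)=\infty\}$ increase with $n$, and on the $n$-th event $Z^j=Z^n$ for all $j\ge n$. By (7) their union has probability one.

Hence $Z=\lim_nZ^n$ exists and is $O$-valued a.s. It agrees with $Z^n$ up to $\tau_n(V^n)$ for each $n$, so it solves $\mathrm{SDE}(\nu)$.

**Proof of (c).** Let $\tau_n=\tau_n(V)$, with $n$ so large that $V_s\in(1/n,n)$. By (S1), $\Lambda(t,V_t)$ is bounded up to $\tau_n$, so $Q_n=L_{T\wedge\tau_n}\cdot P$ is a probability measure. By Girsanov's theorem, under $Q_n$ the process $V$ solves the scalar SDE with coefficients $\tilde\zeta,\eta$ up to $\tau_n$. Since $L$ is a nonnegative local martingale, (7) with $a=\tilde\zeta$ gives

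$$1\ge EL_T\ge E\big[L_T1_{\{\tau_n=\infty\}}\big]=Q_n(\tau_n=\infty)\longrightarrow1 .\qquad∎$$

## 5. Comparison of hypotheses

**Conditions (V.1)–(V.9) of [BGK] imply (S1)–(S3).** Some of those conditions hold only outside a Lebesgue-null set of times. Set $\zeta=\eta=0$ on that set, which changes no solution.

Condition (S1) then follows from (V.6), (V.9) and the standing assumption $|\rho|<1$. For $a=\zeta$, condition (S2) follows from the one-sided Lipschitz condition (V.3) and the modulus condition (V.4). The two bounds of (S3) follow from the first inequality of (V.7) and the growth bound (V.5). This settles the case $\gamma=0$.

If $\gamma>0$, then (V.8) provides $k_1,k_2,k_3\in L^1$ and $\lambda_\eta\in L^2$ such that

$$
(\eta\theta)(\cdot,v)-(\eta\theta)(\cdot,w)\ge k_1(v-w)\quad(w<v),\qquad
(\eta\theta)(\cdot,v)\ge k_2+k_3v,
$$

and $|\eta(\cdot,v)|\le\lambda_\eta\sqrt v$ for small $v$. The two displayed inequalities carry (S2) and the second bound of (S3) over to $\tilde\zeta$.

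Condition (V.8) also says that $\theta$ is continuous with $\theta(\cdot,0)=0$. The Hölder condition (V.2) then gives $\theta(\cdot,v)\le\lambda_\theta\sqrt v$ with $\lambda_\theta\in L^2$. So $\gamma\eta\theta/v\le\gamma\lambda_\eta\lambda_\theta\in L^1$ for small $v$, which gives the first bound of (S3) for $\tilde\zeta$.

**The Novikov condition was a real restriction.** Take the GARCH diffusion $\theta=\sqrt v$, $\zeta=k_0-l_0v$, $\eta=\lambda v$, with constants $k_0,l_0,\lambda>0$. Then $\tilde\zeta=k_0-l_0v-\gamma\lambda v^{3/2}$, and (S1)–(S3) hold for every $\gamma\ge0$. Solving the linear equation for $V$ under $P$ gives

$$V_t\ge v\exp\big(\lambda(W^{(2)}_t-W^{(2)}_s)-(l_0+\lambda^2/2)(t-s)\big).$$

For $s<T$, Jensen's inequality yields $\int_s^TV_t\,dt\ge e^N$ for a nondegenerate Gaussian variable $N$. A lognormal variable has no positive exponential moment. Therefore

$$E\exp\Big(\frac{\gamma^2}2\int_s^TV_t\,dt\Big)=\infty\qquad\text{for every }\gamma>0 .$$

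So [BGK, Theorem 4.10] covers this model only for $\gamma=0$, whereas Theorem 2 covers every $\gamma\ge0$.

## References

[BGK] D. Brigo, F. Graceffa, A. Kalinin, *Mild to classical solutions for XVA equations under stochastic volatility*, arXiv:2112.11808; SIAM J. Financial Math. 15 (2024), 215–254.

[BR] A. Barrasso, F. Russo, *BSDEs with no driving martingale, Markov processes and associated Pseudo Partial Differential Equations. Part II: Decoupled mild solutions and examples*, arXiv:1704.03650.

[DSS] D. Duffie, M. Schroder, C. Skiadas, *Recursive valuation of defaultable securities and the timing of resolution of uncertainty*, Ann. Appl. Probab. 6 (1996), 1075–1090.

[K] A. Kalinin, *Markovian integral equations*, arXiv:1701.03272.

[Ka] O. Kallenberg, *On the existence of universal functional solutions to classical SDE's*, Ann. Probab. 24 (1996), 196–205. Also *Foundations of Modern Probability*, 2nd ed., Springer, 2002, Theorem 21.14.

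[KR] I. Karatzas, J. Ruf, *Distribution of the time to explosion for one-dimensional diffusions*, arXiv:1303.5899.

[LG] J.-F. Le Gall, *Applications du temps local aux équations différentielles stochastiques unidimensionnelles*, Séminaire de Probabilités XVII, Lecture Notes in Math. 986, Springer, 1983, 15–31.

[RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999, Chapters IV, VI and VIII.

[SV] D. W. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
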